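\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\,\mathrm{d}}
\def\bE{\mathbb E}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A Khintchine threshold for Poisson statistics]{A Khintchine threshold for Poisson statistics of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be a set of natural numbers which occupies a positive proportion of a pseudorandom set, and is otherwise arbitrary. We show that almost all dilates of $\cA$ modulo $1$ have Poissonian correlations of every order, and exponentially distributed gaps, if and only if $\sum_{a\in\cA}1/a$ converges. For these sets this confirms the additive energy threshold proposed by Bloom, Chow, Gafni and Walker, and shows that it governs all of the local statistics. The method needs no equidistribution properties of $\cA$, so it applies to sets for which only sieve bounds are known. For instance, almost all dilates of the Chen primes, and of the primes $x^2+y^2+1$, have exponential gaps.
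\end{abstract}

\maketitle

\section{Introduction}

The metric theory of pair correlations began with the work of Rudnick and Sarnak \cite{RS}, who were motivated by the Berry--Tabor conjecture. Behind it lies the expectation that a typical dilate of a sparse arithmetic sequence, taken modulo $1$, looks like a Poisson process at the scale of the mean spacing. In particular its gaps should be exponentially distributed. The pair correlation is only the first test of this, and the gap distribution depends on the correlations of every order. In this paper we determine exactly when the full expectation is met, for a large class of sets.

Let $\cA=\{a_1<a_2<\cdots\}\subseteq\bN$ and $A_N=\{a_1,\ldots,a_N\}$. By a \emph{box} we mean a product of compact intervals of positive length. For $k\ge2$ and a box $B\subseteq\bR^{k-1}$, put
\[
R_k(\alpha,B,N)=\frac1N\,\#\Bigl\{(b_1,\ldots,b_k)\in A_N^k\text{ distinct}:\bigl(\alpha(b_i-b_1)\bigr)_{i=2}^k\in\frac BN+\bZ^{k-1}\Bigr\}.
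\]
We say that $\alpha\cA$ has \emph{Poissonian correlations of all orders} if $R_k(\alpha,B,N)\to\vol(B)$ as $N\to\infty$, for all $k$ and $B$. The set $\cA$ is \emph{metric Poissonian} if the case $k=2$ holds for almost all $\alpha$. The points of $\alpha A_N$ cut $\bR/\bZ$ into $N$ arcs, and we say that $\alpha\cA$ has \emph{exponential gaps} if, for every $s>0$, the proportion of these arcs that are longer than $s/N$ tends to $e^{-s}$. By inclusion--exclusion, Poissonian correlations of all orders imply exponential gaps, along any sequence of $N$ \cite[Appendix A]{KR}.

Aistleitner, Larcher and Lewko \cite{ALL} related the pair correlation to the additive energy
\[
E(N)=\#\{(a,b,c,d)\in A_N^4:a+b=c+d\},
\]
by proving that $\cA$ is metric Poissonian whenever $E(N)\ll N^{3-\xi}$ for some $\xi>0$. Walker \cite{Wal} showed that the primes are not metric Poissonian. This led Bloom, Chow, Gafni and Walker \cite{BCGW} to what they called the fundamental question.

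\begin{question}\label{Q}
Under a monotonicity assumption on $E(N)/N^3$, is the metric Poissonian property equivalent to the convergence of $\sum_N E(N)/N^4$?
\end{question}

They tested this on the random set which contains each large $n$ with probability $(\log n)^{-1}(\log\log n)^{-C}$. They found that it is almost surely metric Poissonian for $C>2$, and almost surely not for $0\le C\le1$. Bloom and Walker \cite{BW} later proved that $E(N)\ll N^3(\log N)^{-C}$ is sufficient for an arbitrary set when $C$ is large, and Bera and Malavika \cite{BM} made $C$ explicit. For arbitrary sets, however, Question \ref{Q} has a negative answer: Aistleitner, Lachmann and Technau \cite{ALT} constructed a metric Poissonian set for which the series diverges. For other recent work on pair correlations, see Borda \cite{Bor} on random subsequences of $n\alpha$, and Hille \cite{Hil} on $\alpha n^2$ with $\alpha$ Diophantine.

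Much less is known beyond $k=2$. Rudnick and Zaharescu \cite{RZ} obtained all orders for lacunary sequences. Lutsko, Rome and Technau \cite{LRT} obtained order $k$ for the $d$th powers when $d>(2k)^{4k}$, which gives an approximation to the gap distribution when $d$ is large. These proofs rely on the scarcity of linear relations among the elements. The sets near the threshold in Question \ref{Q} that we have in mind are dense, and satisfy a great many such relations. Indeed, for any set of polynomial growth, the mean of $R_k$ over $\alpha$ diverges once $k$ is large and $B$ is a neighbourhood of $0$.\\

We now describe our results. Write $[X]=\{1,\ldots,X\}$, extend functions on $[X]$ by zero, and define the Gowers norms by
\[
\|f\|_{U^s[X]}^{2^s}=X^{-s-1}\sum_{n\in\bZ}\ \sum_{h\in\bZ^s}\ \prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot h)\qquad(s\ge2).
\]
Let $A\subseteq[X]$ have density $\delta=\#A/X$, and let $K\ge1$. An \emph{$(s,M,K)$-envelope} for $A$ on $[X]$ is a function $\nu:[X]\to[0,\delta^{-2}]$ such that
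\begin{equation}\label{env}
1_A\le K\delta\nu\qquad\text{and}\qquad\|\nu-1_{[X]}\|_{U^s[X]}\le\delta^M .
\end{equation}
One should think of $\nu$ as the normalised indicator function of a pseudorandom set, of which $A$ occupies a proportion $1/K$. We call $\cA$ \emph{enveloped} if for all $s,M\ge2$ there is a constant $K$ with the following property: for every large $N$, the set $A_N$ has an $(s,M,K)$-envelope on $[X]$ for some $X\in[a_N,2a_N]$. The set $\cA$ itself need not be uniform in any sense. It may, for example, be confined to a residue class or to a polynomial Bohr set.

\begin{thm}\label{MainThm}
Let $\cA$ be enveloped. Then the following are equivalent.
\begin{enumerate}
\item $\sum_{a\in\cA}1/a$ converges.
\item $\sum_N E(N)/N^4$ converges.
\item $\cA$ is metric Poissonian.
\item $\alpha\cA$ has exponential gaps for almost all $\alpha$.
\item $\alpha\cA$ has Poissonian correlations of all orders for almost all $\alpha$.
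\end{enumerate}
If these conditions fail, then for almost all $\alpha$ the pair correlation of $\alpha\cA$ is not Poissonian and its gaps are not exponential.
\end{thm}

Thus Question \ref{Q} has a positive answer for enveloped sets, with no monotonicity assumption, and the same threshold decides the gap distribution. In the random model this closes the range $1<C\le2$ left open in \cite{BCGW}. It does so at every order, and for all dense subsets at once.

\begin{thm}\label{RandomThm}
Let $\psi:\bN\to(0,1]$ be non-increasing, with $\psi(n)\to0$ and $\psi(n^2)\gg\psi(n)$. Let $\cB$ contain each $n$ independently with probability $\psi(n)$. With probability $1$, every $\cA\subseteq\cB$ of positive lower relative density is enveloped, and satisfies the conditions of Theorem \ref{MainThm} if and only if $\sum\psi(n)/n$ converges.
\end{thm}

Arithmetic examples come from the sieve. Let $\kappa>0$. We say that $\cA$ is a \emph{sifted set of dimension $\kappa$} if there are a constant $c>0$, and sets $\Omega_p\subseteq\bZ/p\bZ$ and $\Omega_p'\subseteq\bZ/p^2\bZ$ of bounded size for each prime $p$, such that:
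\begin{itemize}
\item $\sum_{p\le y}\#\Omega_p/p=(\kappa+o(1))\log\log y$;
\item if $a\in\cA$, $p\le a^c$ and $a\bmod p\in\Omega_p$, then $a\bmod p^2\in\Omega_p'$;
\item $\#(\cA\cap[X])=X(\log X)^{-\kappa+o(1)}$.
\end{itemize}
The sets $\Omega_p'$ are often empty, and are included to accommodate sums of two squares. Any subset of relative density $(\log X)^{-o(1)}$ in a sifted set is again a sifted set, of the same dimension.

\begin{thm}\label{SieveThm}
Let $\cA$ be a sifted set of dimension $\kappa$.
\begin{enumerate}
\item If $\kappa>1$ then, for almost all $\alpha$, the set $\alpha\cA$ has Poissonian correlations of all orders and exponential gaps.
\item For any $\kappa>0$ and almost all $\alpha$, the same holds as $N\to\infty$ through a set of logarithmic density $1$, which may depend on $\alpha$.
\end{enumerate}
\end{thm}

Part (1) applies to the primes of the form $x^2+y^2+1$, with $\kappa=3/2$, by Iwaniec's count \cite{Iwa}. It applies with $\kappa=2$ to the Chen primes, meaning the primes $p$ such that $p+2$ has at most two prime factors and none below $p^{1/10}$; see \cite[Chapter 25]{FI}. It applies to the twin primes provided that there are $X(\log X)^{-2+o(1)}$ of them up to $X$. Part (2) applies to the sums of two squares, and to every set of primes of positive lower relative density. So the failure found by Walker is confined to a sparse set of scales.

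The positive assertions in these theorems all come from the following estimate for finite sets.

\begin{thm}\label{FiniteThm}
Fix $k\ge2$, a box $B\subseteq\bR^{k-1}$ and $\eps>0$, and let $N$ be large. Suppose that $A_N\subseteq[X]$ has a $(2k-1,8k,K)$-envelope on $[X]$, and put $\delta=N/X$. Then
\[
\mu\{\alpha\in[0,1):|R_k(\alpha,B,N)-\vol(B)|>\eps\}\ll_{k,B,\eps}K^{2k-1}\delta .
\]
\end{thm}

The idea of the proof is as follows. Place a window of length about $1/N$ at random on the circle. For \emph{every} $n\in[X]$, consider how much the statistics of $\alpha A_N$ in the window change when we condition on $\alpha n$ lying in it. These events are pairwise independent, so Bessel's inequality shows that the change has mean square $O(\delta)$ over $[X]$. We need it to be small on $A_N$, which has density exactly $\delta$, so this alone gives nothing. However, the change is a multilinear average over linear patterns, and so its square cannot correlate with $\nu-1$. This transfers the bound from $[X]$ to the envelope, and thence to $A_N$.

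The use of a pseudorandom majorant comes from Green and Tao \cite{GT1,GT2}. The step of squaring a multilinear average and testing it against the majorant is modelled on the densification argument of Conlon, Fox and Zhao \cite{CFZ}.

The method has limits. It does not reach the squares, for which exponential gaps are conjectured \cite{RSZ}. Nor does it decide whether small additive energy alone implies exponential gaps. Some hypothesis is needed in Theorem \ref{MainThm}, in view of \cite{ALT} and the examples of Lachmann and Technau \cite{LT}.\\

Section \ref{s2} expresses the conditional statistics as averages over linear patterns, and section \ref{s3} compares these averages with the envelope. Theorem \ref{FiniteThm} is proved in section \ref{s4}. In section \ref{s5} we construct envelopes for random sets and sifted sets. Sections \ref{s6} and \ref{s7} contain the convergence and divergence theories, and Appendix \ref{AppEnergy} computes the energy of an enveloped set.

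Throughout, $\mu$ is Lebesgue measure, $\bT=\bR/\bZ$ is identified with $[0,1)$, and $\|x\|$ is the distance from $x$ to the nearest integer. We write $|t|$ for the maximum norm of a vector and $|I|$ for the length of an interval.

\section{The Farey dissection}\label{s2}

In sections \ref{s2}--\ref{s4} we fix $k\ge2$ and $S\ge1$, and implied constants may depend on these. We write $A=A_N$ and $\delta=N/X$, and let $\nu$ be a $(2k-1,8k,K)$-envelope for $A$ on $[X]$. We assume that $N>4S$. We also assume that
\begin{equation}\label{small}
K\delta\le1/2,
\end{equation}
as otherwise Theorem \ref{FiniteThm} is trivial. For an interval $I\subseteq[-S,S]$, let $g_I$ be the indicator function of $I/N+\bZ$, so that $\int_\bT g_I=|I|/N$.

The Farey fractions of order $X$ partition $[0,1)$ into cells $[p_1/q_1,p_2/q_2)$, where
\[
p_2q_1-p_1q_2=1,\qquad q_1,q_2\le X<q_1+q_2 .
\]
A cell has length $1/(q_1q_2)$, and it is determined by the vector $q=(q_1,q_2)\in[X]^2$. Call a cell \emph{good} if $q_1,q_2\ge N$, and let $\cF$ be the union of the good cells.

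\begin{lemma}\label{cells}
We have $\mu(\bT\setminus\cF)\le4\delta$. Moreover, for all $\alpha\in\cF$ and $x\in\bT$,
\[
\#\{n\in[X]:\|\alpha n+x\|\le S/N\}\ll\delta^{-1}.
\]
\end{lemma}

\begin{proof}
If $\alpha$ lies in a cell with $q_1<N$, then $q_2>X/2$ by \eqref{small}, and so $\|q_1\alpha\|\le1/q_2<2/X$. The case $q_2<N$ is symmetric. For each of the fewer than $N$ possible denominators, this confines $\alpha$ to a set of measure at most $4/X$. The first claim follows.

If $\alpha\in\cF$, then the endpoint of its cell with the smaller denominator is a reduced fraction $b/r$ with $N\le r\le X$ and $|\alpha-b/r|\le r^{-2}$. As $n$ runs over $r$ consecutive integers, the points $\alpha n+x$ lie within $1/r$ of distinct points of a translate of $r^{-1}\bZ/\bZ$. Hence $O(r/N)$ of them satisfy $\|\alpha n+x\|\le S/N$. Since $[X]$ is covered by at most $2X/r$ such blocks, the second claim follows.
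\end{proof}

We next introduce the conditional statistics. Let $j\ge0$, let $I_0,\ldots,I_j\subseteq[-S,S]$ be intervals, let $f_1,\ldots,f_j:[X]\to[-1,1]$, and let $W:\bT\to[-1,1]$ be measurable and supported on $\cF$. For $n\in[X]$ put
\begin{equation}\label{dual}
D(n)=N\iint_{\bT^2}W(\alpha)\,g_{I_0}(\alpha n+x)\sum_{n_1,\ldots,n_j}\ \prod_{i=1}^jf_i(n_i)g_{I_i}(\alpha n_i+x)\d x\d\alpha,
\end{equation}
where the sum is over $n_i\in[X]$ such that $n,n_1,\ldots,n_j$ are distinct. We call any such $D$ a \emph{dual function of degree $j$}. It will be important that the weight $W$ is arbitrary.

The next lemma rests on the familiar description of the points $\alpha n$ in a short arc by a planar lattice; compare \cite{MS}. Put $H=\lceil3S/\delta\rceil$.

\begin{lemma}\label{patterns}
Every dual function of degree $j$ has the form
\[
D(n)=\sum_{\mathbf t}\ \sum_{q\in[X]^2}w_{\mathbf t}(q)\prod_{i=1}^jf_i(n+t_i\cdot q)\qquad(n\in[X]).
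\]
Here $\mathbf t=(t_1,\ldots,t_j)$ runs over tuples of vectors in $\bZ^2$ with $0<|t_i|\le H$. The weights do not depend on $n$, and satisfy $|w_{\mathbf t}(q)|\le2S/N^2$.
\end{lemma}

\begin{proof}
Substituting $y=\alpha n+x$ and $d_i=n_i-n$ gives
\begin{equation}\label{subst}
D(n)=\sum_{d_1,\ldots,d_j}\ \prod_{i=1}^jf_i(n+d_i)\cdot N\iint_{\bT^2} W(\alpha)g_{I_0}(y)\prod_{i=1}^jg_{I_i}(y+\alpha d_i)\d y\d\alpha,
\end{equation}
where the $d_i$ are distinct and $0<|d_i|<X$. The integrand vanishes unless $\alpha\in\cF$ and $\|\alpha d_i\|\le2S/N$ for every $i$.

Suppose that $\alpha$ lies in the good cell with vector $q$, that $0<|d|<X$, and that $\|\alpha d\|\le2S/N$. Let $m$ be the integer nearest to $\alpha d$, and define
\[
t(\alpha,d)=(dp_2-mq_2,\ mq_1-dp_1).
\]
Then $t(\alpha,d)\cdot q=d$, and in particular $t(\alpha,d)\ne0$. Also
\[
|dp_2-mq_2|\le|d|\,|p_2-q_2\alpha|+q_2|\alpha d-m|\le\frac X{q_1}+\frac{2SX}N\le H,
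\]
and the second coordinate is bounded in the same way.

Split the integral in \eqref{subst} according to the cell containing $\alpha$ and the values $t_i=t(\alpha,d_i)$. Since $q$ and $\mathbf t$ determine the $d_i$, each pair $(q,\mathbf t)$ arises from at most one term of the sum. Its weight is $N$ times the integral of a function bounded by $1$ over a set of measure at most $N^{-2}\cdot2S/N$.
\end{proof}

\section{A transference estimate}\label{s3}

In this section we show that dual functions, and their squares, cannot distinguish $\nu$ from $1$. The tool is a case of the generalised von Neumann theorem \cite{GT2}. We include the proof because we need polynomial dependence on the coefficients.

\begin{lemma}\label{vN}
Let $\ell\in\{2,4\}$, $L\in\bN$, $s\ge2$ and $0\le r<s$. Let $t_1,\ldots,t_r\in\bZ^\ell$ satisfy $0<|t_i|\le L$. Let $f_0:[X]\to\bR$, $f_1,\ldots,f_r:[X]\to[-1,1]$ and $w:[X]^\ell\to[-1,1]$. Then
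\[
\Bigl|\sum_{n\in[X]}\sum_{q\in[X]^\ell}w(q)f_0(n)\prod_{i=1}^rf_i(n+t_i\cdot q)\Bigr|\le(10LX)^{\ell+1}\|f_0\|_{U^s[X]} .
\]
\end{lemma}

\begin{proof}
Choose a prime $P$ with $5LX<P\le10LX$, and put $G=\bZ/P\bZ$. Regard the functions as defined on $G$ or $G^\ell$, extended by zero. If $n,n'\in[X]$ and $q\in[X]^\ell$ then $|n+t_i\cdot q-n'|<P$. So the sum equals $P^{\ell+1}$ times the corresponding average over $(n,q)\in G^{\ell+1}$.

For $i\le r$ we have $t_i\not\equiv0\bmod P$. We may therefore choose $e_i\in G^\ell$ with $t_i\cdot e_i=1$, and we put $v_i=(1,-e_i)$. For $r<i\le s$ put $v_i=(1,0)$. Replace $(n,q)$ by $(n,q)+h_1v_1+\cdots+h_sv_s$, and average over $h\in G^s$. For $1\le i\le r$ the factor involving $f_i$ does not depend on $h_i$, and the factor involving $w$ does not depend on $h_{r+1}$. Thus for fixed $(n,q)$ the average over $h$ has the form
\[
\bE_{h}\,f_0(n+h_1+\cdots+h_s)\prod_{i=1}^sb_i(h),
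\]
where $|b_i|\le1$ and $b_i$ does not depend on $h_i$. Applying the Cauchy--Schwarz inequality once for each $h_i$ bounds its absolute value by
\[
\Bigl(\bE_{n\in G,\,h\in G^s}\prod_{\omega\in\{0,1\}^s}f_0(n+\omega\cdot h)\Bigr)^{1/2^s};
\]
see \cite[Appendix B]{GT2}. As $P>2X$, a parallelepiped in $G$ with all its vertices in $[X]$ is a parallelepiped in $\bZ$. The last expression therefore equals $(X/P)^{(s+1)/2^s}\|f_0\|_{U^s[X]}$, which is at most $\|f_0\|_{U^s[X]}$.
\end{proof}

\begin{cor}\label{transfer}
Let $D$ be a dual function of degree $j$. Then
\begin{align}
\sum_{n\in[X]}(\nu(n)-1)&\ll\delta^{8k-1}N,\label{tr0}\\
\sum_{n\in[X]}(\nu(n)-1)D(n)&\ll\delta^{8k-2j-6}N&&(j\le2k-2),\label{tr1}\\
\sum_{n\in[X]}(\nu(n)-1)D(n)^2&\ll\delta^{8k-4j-10}N&&(j\le k-1).\label{tr2}
\end{align}
\end{cor}

\begin{proof}
We use Lemma \ref{vN} with $f_0=\nu-1_{[X]}$ and $s=2k-1$. For \eqref{tr0}, take $r=0$, $\ell=2$, $L=1$ and $w=1$.

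For \eqref{tr1}, insert Lemma \ref{patterns} and treat each of the $O(H^{2j})$ tuples $\mathbf t$ separately, with $r=j$, $\ell=2$ and $L=H$. The total is
\[
\ll H^{2j}N^{-2}(HX)^3\delta^{8k}.
\]
For \eqref{tr2}, insert Lemma \ref{patterns} twice. There are $O(H^{4j})$ pairs $(\mathbf t,\mathbf t')$. Each gives a sum over $(q,q')\in[X]^4$, involving the $2j$ non-zero vectors $(t_i,0)$ and $(0,t_i')$. The total is
\[
\ll H^{4j}N^{-4}(HX)^5\delta^{8k}.
\]
Since $H\ll\delta^{-1}$ and $X=N/\delta$, these are the bounds claimed.
\end{proof}

\section{The deviation estimate}\label{s4}

Our first task is to discard a set of $\alpha$ of measure $O(\delta)$, outside which there is little clustering. Put
\[
Y(\alpha,x)=\#\{a\in A:\|\alpha a+x\|\le S/N\}.
\]

\begin{lemma}\label{moments}
There is a measurable set $\cG\subseteq\cF$ with $\mu(\bT\setminus\cG)\ll\delta$ such that
\[
\int_\bT Y(\alpha,x)^m\d x\ll K^m\qquad(\alpha\in\cG,\ 1\le m\le2k-2).
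\]
\end{lemma}

\begin{proof}
For $f:[X]\to\bR$, put
\[
Q_m(f;\alpha)=\int_\bT\ \sum_{\substack{n_1,\ldots,n_m\in[X]\\ \text{distinct}}}\ \prod_{i=1}^mf(n_i)g_{[-S,S]}(\alpha n_i+x)\d x .
\]
Let $W(\alpha)$ be the sign of $Q_m(\nu;\alpha)-Q_m(1;\alpha)$ for $\alpha\in\cF$, and $0$ elsewhere. In the identity
\[
\prod_{i=1}^m\nu(n_i)-1=\sum_{l=1}^m(\nu(n_l)-1)\prod_{i<l}\nu(n_i),
\]
let $n_l$ play the role of $n$ in \eqref{dual}. Since $0\le\delta^2\nu\le1$, we obtain
\[
\int_\cF|Q_m(\nu;\alpha)-Q_m(1;\alpha)|\d\alpha=\frac1N\sum_{l=1}^m\delta^{-2(l-1)}\sum_{n\in[X]}(\nu(n)-1)D_l(n),
\]
where each $D_l$ is a dual function of degree $m-1$. By \eqref{tr1} the right hand side is $O(\delta^{8k-4m-2})$, which is $O(\delta)$ for $m\le2k-2$.

Let $\cG$ be the set of $\alpha\in\cF$ such that $|Q_m(\nu;\alpha)-Q_m(1;\alpha)|\le1$ for all these $m$. Markov's inequality and Lemma \ref{cells} give $\mu(\bT\setminus\cG)\ll\delta$. Lemma \ref{cells} also gives $Q_m(1;\alpha)\ll\delta^{-m}$ on $\cF$. So for $\alpha\in\cG$ we have, by \eqref{env},
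\[
Q_m(1_A;\alpha)\le(K\delta)^mQ_m(\nu;\alpha)\ll K^m .
\]
The left hand side is the $m$th factorial moment of $Y(\alpha,\cdot)$. As $K\ge1$, the lemma follows.
\end{proof}

For intervals $I_1,\ldots,I_j\subseteq[-S,S]$, define
\[
T(\alpha;I_1,\ldots,I_j)=\int_\bT\ \sum_{\substack{b_1,\ldots,b_j\in A\\ \text{distinct}}}\ \prod_{i=1}^jg_{I_i}(\alpha b_i+x)\d x .
\]
The heart of the paper is the following proposition, which removes one point at a time.

\begin{prop}\label{step}
Let $1\le j\le k-1$, let $I_0,\ldots,I_j\subseteq[-S,S]$ be intervals, and put
\[
\Delta(\alpha)=T(\alpha;I_0,I_1,\ldots,I_j)-|I_0|\,T(\alpha;I_1,\ldots,I_j).
\]
Then for every $\eps>0$ we have $\mu\{\alpha:|\Delta(\alpha)|>\eps\}\ll_\eps K^{2j+1}\delta$.
\end{prop}

\begin{proof}
Let $\cE$ be either $\{\alpha\in\cG:\Delta(\alpha)>\eps\}$ or $\{\alpha\in\cG:\Delta(\alpha)<-\eps\}$. By Lemma \ref{moments}, it suffices to bound $\mu(\cE)$. Put
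\[
Z(\alpha,x)=1_\cE(\alpha)\sum_{\substack{b_1,\ldots,b_j\in A\\ \text{distinct}}}\ \prod_{i=1}^jg_{I_i}(\alpha b_i+x),\qquad \gamma=|I_0|\iint_{\bT^2}Z .
\]
Since $0\le Z\le1_\cE Y^j$, Lemmas \ref{moments} and \ref{cells} give
\begin{equation}\label{Zbounds}
\iint_{\bT^2}Z^2\ll K^{2j}\mu(\cE)\qquad\text{and}\qquad\gamma\ll\delta^{-j}.
\end{equation}

Let $D$ be the dual function \eqref{dual} with $W=1_\cE$ and $f_1=\cdots=f_j=1_A$, and put $\phi(n)=D(n)-\gamma$. Directly from the definitions,
\[
\frac1N\sum_{a\in A}\phi(a)=\int_\cE\Delta(\alpha)\d\alpha .
\]
As $\Delta$ has constant sign on $\cE$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{lower}
\eps^2\mu(\cE)^2\le\frac1N\sum_{a\in A}\phi(a)^2 .
\end{equation}

We first bound $\phi$ away from $A$. Consider the functions
\[
\chi_n(\alpha,x)=g_{I_0}(\alpha n+x)-|I_0|/N
\]
in $L^2(\bT^2)$. If $n\ne n'$, then $(\alpha,x)\mapsto(\alpha n+x,\alpha n'+x)$ is a surjective endomorphism of $\bT^2$, and so preserves measure. Hence the $\chi_n$ are orthogonal, and $\|\chi_n\|_2^2\le|I_0|/N$. For $n\notin A$, the condition $n_i\ne n$ in \eqref{dual} holds automatically when $n_i\in A$, so that $\phi(n)=N\langle Z,\chi_n\rangle$. Bessel's inequality and \eqref{Zbounds} now give
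\begin{equation}\label{bessel}
\sum_{n\in[X]\setminus A}\phi(n)^2\le N|I_0|\iint_{\bT^2}Z^2\ll K^{2j}\mu(\cE)N .
\end{equation}

Next we expand $\phi^2=D^2-2\gamma D+\gamma^2$. By Corollary \ref{transfer} and \eqref{Zbounds},
\[
\sum_{n\in[X]}(\nu(n)-1)\phi(n)^2\ll\bigl(\delta^{8k-4j-10}+\delta^{8k-3j-6}+\delta^{8k-2j-1}\bigr)N\ll\delta N,
\]
because $j\le k-1$ and $k\ge2$. Therefore, by \eqref{env},
\begin{align*}
\sum_{a\in A}\phi(a)^2&\le K\delta\sum_{n\in[X]}\nu(n)\phi(n)^2\\
&=K\delta\Bigl(\sum_{a\in A}\phi(a)^2+\sum_{n\in[X]\setminus A}\phi(n)^2+O(\delta N)\Bigr).
\end{align*}
By \eqref{small}, the first term on the right can be absorbed into the left hand side. Combining the result with \eqref{lower} and \eqref{bessel}, we find that
\[
\eps^2\mu(\cE)^2\ll K^{2j+1}\delta\,\mu(\cE)+K\delta^2 .
\]
This implies $\mu(\cE)\ll_\eps K^{2j+1}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FiniteThm}]
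For a single interval, $T(\alpha;I)=|I|$ for all $\alpha$. Applying Proposition \ref{step} for $j=1,\ldots,k-1$, we deduce that for any fixed bounded intervals $I_0,\ldots,I_{k-1}$ and any fixed $\eps'>0$,
\begin{equation}\label{Tclose}
\bigl|T(\alpha;I_0,\ldots,I_{k-1})-|I_0|\cdots|I_{k-1}|\bigr|\le\eps'
\end{equation}
outside a set of measure $O(K^{2k-1}\delta)$.

Write $B=\prod_{i=1}^{k-1}[u_i,v_i]$. For small $\theta>0$ put
\[
I_0=[0,\theta],\qquad I_i^-=[u_i+\theta,v_i],\qquad I_i^+=[u_i,v_i+\theta].
\]
If $y\in I_0$, then $y+z\in I_i^-$ implies $z\in[u_i,v_i]$, which in turn implies $y+z\in I_i^+$. Integrating over the position of the first point gives
\[
T(\alpha;I_0,I_1^-,\ldots,I_{k-1}^-)\le\theta R_k(\alpha,B,N)\le T(\alpha;I_0,I_1^+,\ldots,I_{k-1}^+).
\]
Choose $\theta$ so that both products $\prod_{i\ge1}|I_i^\pm|$ are within $\eps/2$ of $\vol(B)$, and apply \eqref{Tclose} to both sides with $\eps'=\theta\eps/2$.
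\end{proof}

\section{Envelopes for random sets and sifted sets}\label{s5}

We shall twice use the following trivial bound. If $|f|\le\lambda$, and $f$ is supported on at most $\eta X$ elements of $[X]$, then
\begin{equation}\label{trivial}
\|f\|_{U^s[X]}\ll_s\lambda\,\eta^{1/2^s}.
\end{equation}

\begin{lemma}\label{randomenv}
In the setting of Theorem \ref{RandomThm}, the following holds with probability $1$. Every $\cA\subseteq\cB$ of positive lower relative density is enveloped, and satisfies $\#(\cA\cap[X])\asymp X\psi(X)$ for large $X$.
\end{lemma}

\begin{proof}
The hypotheses give $\psi(X)\gg(\log X)^{-O(1)}$ and $\psi(\lfloor\sqrt X\rfloor)\asymp\psi(X)$. Hence $\sum_{n\le X}\psi(n)\asymp X\psi(X)$, and the second claim follows from the strong law of large numbers.

Realise $\cB$ as $\{n:\xi_n\le\psi(n)\}$, where the $\xi_n$ are independent and uniform on $[0,1]$. For $X$ a power of $2$, put
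\[
\tau=\psi(\lfloor\sqrt X\rfloor),\qquad\cS=\{n\in[X]:\xi_n\le\tau\},\qquad f=\tau^{-1}1_\cS-1_{[X]} .
\]
The values of $f$ are independent and have mean zero. So only parallelepipeds with a repeated vertex contribute to the expectation of $\|f\|_{U^s[X]}^{2^s}$. There are $O_s(X^s)$ of these, and the expectation is therefore $O_s(\tau^{-2^s}X^{-1})$. By Markov's inequality and the Borel--Cantelli lemma, with probability $1$ we have $\|f\|_{U^s[X]}^{2^s}\le X^{-1/2}$ for each $s$ and all sufficiently large powers $X$ of $2$. This event does not involve $\cA$.

Given $\cA$ and a large $N$, let $X$ be a power of $2$ in $[a_N,2a_N]$, so that $\delta=N/X\asymp\tau$. Let $\nu$ be $\tau^{-1}$ times the indicator function of $\cS\cup[\lfloor\sqrt X\rfloor]$. This set contains $A_N$, so $1_{A_N}\le K\delta\nu$ with $K\ll1$. As $\delta\to0$, we have $\nu\le\delta^{-2}$. Finally, by \eqref{trivial} and the triangle inequality, $\|\nu-1_{[X]}\|_{U^s[X]}$ is bounded by a negative power of $X$. It is therefore at most $\delta^M$ for any fixed $M$ and large $N$.
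\end{proof}

For sifted sets we discard the small primes, which would spoil the uniformity. This costs a slowly growing factor in $K$. The averaging of local factors below is in the spirit of Gallagher \cite{Gal}.

\begin{lemma}\label{sieveenv}
Let $\cA$ be a sifted set of dimension $\kappa$, and fix $s,M\ge2$. For large $N$, the set $A_N$ has an $(s,M,K)$-envelope on $[a_N]$ with $K=(\log N)^{o(1)}$.
\end{lemma}

\begin{proof}
Implied constants may depend on $s$ and $\cA$. Put $X=a_N$, so that $\log X\sim\log N$ and $\delta=(\log X)^{-\kappa+o(1)}$. With $C$ a large constant, put
\[
w=(\log X)^C,\qquad z=X^{1/(\log\log X)^2},\qquad V=\prod_{w<p\le z}\Bigl(1-\frac{\#\Omega_p}p\Bigr).
\]
Then $V=(\log X)^{-\kappa+o(1)}$. For the rest of the proof, $p$ denotes a prime in $(w,z]$.

Let $\cS$ be the set of $n\in[X]$ with $n\bmod p\notin\Omega_p$ for all $p$. Let $\cS'$ be the set of $n\in[X]$ such that either $n\le\sqrt X$, or $n\bmod p^2\in\Omega_p'$ for some $p$. Then $A_N\subseteq\cS\cup\cS'$ and $\#\cS'\ll X/w$. We take
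\[
\nu=V^{-1}1_{\cS\cup\cS'},\qquad K=\max(1,V/\delta)=(\log N)^{o(1)} .
\]
Then $1_{A_N}\le K\delta\nu$ and $\nu\le\delta^{-2}$. We claim that
\begin{equation}\label{sieveclaim}
\|V^{-1}1_\cS-1_{[X]}\|_{U^s[X]}^{2^s}\ll V^{-2^s}w^{-1/2}.
\end{equation}
Together with \eqref{trivial}, this gives $\|\nu-1_{[X]}\|_{U^s[X]}\le\delta^M$ once $C$ is large in terms of $s$, $M$ and $\kappa$.

The left hand side of \eqref{sieveclaim} equals
\begin{equation}\label{expand}
X^{-s-1}\sum_{|h|<X}\ \sum_{\Gamma\subseteq\{0,1\}^s}(-1)^{\#\Gamma}\,V^{-\#\Gamma}\,\#\{n\in J_h:n+\omega\cdot h\in\cS\text{ for all }\omega\in\Gamma\},
\end{equation}
where $J_h$ is the interval of integers $n$ such that $n+\omega\cdot h\in[X]$ for all $\omega\in\{0,1\}^s$. For fixed $h$ and $\Gamma$, we are counting the $n\in J_h$ that avoid
\[
\rho(p)=\#\bigcup_{\omega\in\Gamma}(\Omega_p-\omega\cdot h)\ll1
\]
residue classes modulo each $p$. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, with level $X^{1/2}$, their number is
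\[
\#J_h\prod_p\Bigl(1-\frac{\rho(p)}p\Bigr)\bigl(1+O(e^{-u})\bigr)+O(X^{2/3}),\qquad u=\frac{\log X}{2\log z}=\frac{(\log\log X)^2}2 .
\]

Call $p$ \emph{bad for $h$} if $(\omega-\omega')\cdot h\bmod p$ lies in $\Omega_p-\Omega_p$ for some $\omega\ne\omega'$ in $\{0,1\}^s$. Let $\beta(h)$ be the sum of $1/p$ over the bad primes. If $p$ is not bad then $\rho(p)=\#\Gamma\cdot\#\Omega_p$, and so
\[
V^{-\#\Gamma}\prod_p\Bigl(1-\frac{\rho(p)}p\Bigr)=\exp\bigl(O(w^{-1}+\beta(h))\bigr).
\]
Some coordinate of $\omega-\omega'$ is $\pm1$, so each $p$ is bad for $O(X^s/p)$ values of $h$. Hence $\sum_{|h|<X}\beta(h)\ll X^s/w$, and $\beta(h)\le w^{-1/2}$ with $O(X^sw^{-1/2})$ exceptions.

For an exceptional $h$, the sum over $\Gamma$ in \eqref{expand} is trivially $O(V^{-2^s}X)$. For any other $h$ it equals
\[
\sum_\Gamma(-1)^{\#\Gamma}\#J_h+O(Xw^{-1/2})=O(Xw^{-1/2}).
\]
This proves \eqref{sieveclaim}.
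\end{proof}

\section{Sandwiching and Borel--Cantelli}\label{s6}

We pass from finite sets to almost sure statements by sandwiching, as in \cite{ALL,BCGW}. Write $P(N)=P(N;k,B,\eps)$ for the measure estimated in Theorem \ref{FiniteThm}.

\begin{lemma}\label{sandwich}
Suppose that $\sum_jP(\lceil(1+\theta)^j\rceil;k,B,\eps)$ converges for all $k$ and $B$ and all $\eps,\theta>0$. Then $\alpha\cA$ has Poissonian correlations of all orders for almost all $\alpha$.
\end{lemma}

\begin{proof}
Put $N_j=\lceil(1+\theta)^j\rceil$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $R_k(\alpha,B,N_j)\to\vol(B)$ for all $k$, all rational $\theta>0$ and all boxes $B$ with rational vertices. Fix such an $\alpha$.

Given any box $B$, take rational boxes $B^-$ and $B^+$ such that $B^-$ lies in the interior of $B$, and $B$ lies in the interior of $B^+$. If $\theta$ is small enough, then $\lambda B^-\subseteq B$ and $\lambda B\subseteq B^+$ for all $\lambda\in[1,1+2\theta]$. So for large $j$ and $N_j\le N\le N_{j+1}$ we have $B^-/N_j\subseteq B/N\subseteq B^+/N_{j+1}$, whence
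\[
N_jR_k(\alpha,B^-,N_j)\le NR_k(\alpha,B,N)\le N_{j+1}R_k(\alpha,B^+,N_{j+1}).
\]
Every limit point of $R_k(\alpha,B,N)$ therefore lies between $\vol(B^-)/(1+\theta)$ and $(1+\theta)\vol(B^+)$. Let $\theta\to0$, and then let $B^\pm\to B$.
\end{proof}

\begin{proof}[Proof that (1) implies (5) in Theorem \ref{MainThm}]
Since $\cA$ is enveloped, Theorem \ref{FiniteThm} gives $P(N)\ll N/a_N$. With $N_j$ as above and $j$ large, the monotonicity of $a_N$ gives
\[
\frac{N_j}{a_{N_j}}\ll_\theta\sum_{N_{j-1}<N\le N_j}\frac1{a_N}.
\]
So $\sum_jP(N_j)$ converges, and Lemma \ref{sandwich} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SieveThm}]
By Lemma \ref{sieveenv} and Theorem \ref{FiniteThm},
\[
P(N)\le(\log N)^{-\kappa+o(1)} .
\]
If $\kappa>1$ then Lemma \ref{sandwich} applies, which proves part (1).

For any $\kappa>0$, the series $\sum_{N\ge2}P(N)/(N\log N)$ converges. So for almost every $\alpha$, the sum of $1/(N\log N)$ over those $N\ge2$ with $|R_k(\alpha,B,N)-\vol(B)|>\eps$ is finite. By Kronecker's lemma, these $N$ form a set of logarithmic density $0$. For almost every $\alpha$ this holds simultaneously for all $k$, all rational boxes $B$ and all rational $\eps>0$.

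Fix such an $\alpha$, and enumerate these exceptional sets as $\mathcal N_1,\mathcal N_2,\ldots$. If $L_i\to\infty$ quickly enough, then $\bigcup_i(\mathcal N_i\setminus[L_i])$ still has logarithmic density $0$. Along its complement, $R_k(\alpha,B,N)\to\vol(B)$ for all $k$ and all rational boxes. By monotonicity in $B$, the same holds for all boxes. This proves part (2).
\end{proof}

\section{The divergence theory}\label{s7}

No envelope is needed on the divergence side. The use of Khintchine's theorem here is due to Walker \cite{Wal}; see also \cite[section 7]{BCGW}. We use that theorem in the following form \cite[Chapter 2]{Har}: if $\Psi$ is positive and non-increasing and $\sum\Psi(q)$ diverges, then for almost all $\alpha$ there are infinitely many $q$ with $\|q\alpha\|<\Psi(q)$.

\begin{prop}\label{div}
Let $\cA\subseteq\bN$ be any set for which $\sum_{a\in\cA}1/a$ diverges. Then for almost all $\alpha$ and every $s>0$ we have
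\[
\limsup_{N\to\infty}R_2(\alpha,[-s,s],N)=\infty,
\]
and the proportion of gaps longer than $s/N$ has lower limit $0$.
\end{prop}

\begin{proof}
Fix an integer $L\ge2$. The function $\Psi(q)=1/(L^2a_{Lq})$ is decreasing and has a divergent sum. So for almost all $\alpha$ there are infinitely many $q$ such that $|q\alpha-b|<\Psi(q)$ for some $b\in\bZ$. For such a $q$, put $N=Lq$. Every $a\in A_N$ satisfies
\[
\Bigl|\alpha a-\frac{ab}q\Bigr|<\frac1{L^2q}=\frac1{LN}.
\]
Thus $\alpha A_N$ lies in $q=N/L$ disjoint arcs of length $2/(LN)$.

Suppose that $L\ge2/s$. By the Cauchy--Schwarz inequality, at least $N^2/q-N=(L-1)N$ ordered pairs of distinct elements share an arc. Hence $R_2(\alpha,[-s,s],N)\ge L-1$. Moreover, at most $N/L$ of the gaps are longer than $s/N$. Since $L$ may be arbitrarily large, the proposition follows.
\end{proof}

We can now complete the proof of Theorem \ref{MainThm}. In section \ref{s6} we saw that (1) implies (5), and (5) implies both (3) and (4). If (1) fails, then Proposition \ref{div} shows that (3) and (4) fail, and it also gives the last sentence of the theorem. The equivalence of (1) and (2) is checked in Appendix \ref{AppEnergy}.

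Theorem \ref{RandomThm} follows from Lemma \ref{randomenv}. Indeed, as $\#(\cA\cap[X])\asymp X\psi(X)$, partial summation shows that $\sum_{a\in\cA}1/a$ converges if and only if $\sum\psi(n)/n$ does.

\appendix
\section{The energy of an enveloped set}\label{AppEnergy}

Let $\cA$ be enveloped and let $N$ be large. Take a $(2,2,K)$-envelope $\nu$ for $A_N$ on $[X]$, where $K\ll1$ and $a_N\le X\le2a_N$. The sums $a+b$ with $a,b\in A_N$ take at most $2X$ values, so the Cauchy--Schwarz inequality gives $E(N)\ge N^4/(2X)$. In the other direction, the triangle inequality gives $\|\nu\|_{U^2[X]}\le2$, and so by \eqref{env}
\[
E(N)=X^3\|1_{A_N}\|_{U^2[X]}^4\le(K\delta)^4X^3\|\nu\|_{U^2[X]}^4\ll N^4/X .
\]
Hence $E(N)/N^4\asymp1/a_N$, and conditions (1) and (2) of Theorem \ref{MainThm} are equivalent.

\end{document}
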